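\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\intpart}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Rates of convergence for droplets]{Rates of convergence of minimizing movements to the mean curvature flow of droplets with prescribed contact angle in $\R^n$}
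\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{minimizing movements, capillarity functional, droplet, level-set flow, rate of convergence}

\begin{abstract}
We show that, in every dimension, the capillary Almgren--Taylor--Wang scheme with time step $\tau$ stays within Hausdorff distance $C\tau$ of the smooth mean curvature flow of a droplet with a prescribed, possibly nonconstant, contact angle. This order is optimal. For arbitrary bounded droplets, and through singularities, we show that the scheme approximates the level-set flow with error $C\sqrt{\tau|\log\tau|}$. Here the power $1/2$ of $\tau$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A droplet resting on an inhomogeneous plane lowers its capillary energy when its free boundary moves by mean curvature and meets the plane according to Young's law. Since this motion develops singularities, one needs weak solutions. Bellettini and Kholmatov \cite{BKh} constructed them by the implicit time discretization of Almgren--Taylor--Wang \cite{ATW} and Luckhaus--Sturzenhecker \cite{LS}. This paper is concerned with the accuracy of that discretization.

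Let $n\ge2$ and $\Omega:=\R^{n-1}\times(0,+\infty)$. The adhesion coefficient $\beta$ always satisfies
\begin{equation}\label{beta}
\|\beta\|_{C^{1+\alpha}(\p\Omega)}<+\infty\quad\text{for some $\alpha\in(0,1]$},\qquad \|\beta\|_\infty<1.
\end{equation}
For $E,E_0\in BV(\Omega;\{0,1\})$ and $\tau>0$ set
$$
\cF_\beta(E;E_0,\tau):=P(E,\Omega)+\int_{\p\Omega}\beta\chi_E\,d\cH^{n-1}+\frac1\tau\int_{E\Delta E_0}\dist(x,\Omega\cap\p^*E_0)\,dx .
$$

\begin{definition}[\textbf{Flat flows and GMM}]
A (discrete) \emph{flat flow} starting from $E_0$ is a sequence $\{E(\tau,k)\}_{k\ge0}$ in which $E(\tau,0)=E_0$ and $E(\tau,k)$ minimizes $\cF_\beta(\cdot;E(\tau,k-1),\tau)$; the successor of the empty set is empty. A family $\{F(t)\}_{t\ge0}$ belongs to $GMM(\cF_\beta,E_0)$ if, for some $\tau_j\to0^+$ and some flat flows starting from $E_0$, we have $|E(\tau_j,\intpart{t/\tau_j})\Delta F(t)|\to0$ for every $t\ge0$.
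\end{definition}

For bounded $E_0$, flat flows and GMM exist and consist of bounded sets \cite{BKh}. If the free boundary of $E_0$ is a $C^{2+\alpha}$-hypersurface with boundary satisfying Young's law $\nu_{E_0}\cdot\be_n=-\beta$, there is also a smooth flow $\{E(t)\}_{t\in[0,T^\dag)}$; see \cite[Theorem B.1]{BKh}, \cite{Kh2} and Section \ref{sec:smooth}.

Kholmatov \cite[Theorem 1.2]{Kh1} proved that for $n=3$ every GMM coincides with the smooth flow. In \cite{Kh2} he extended this to $n\le4$, and to forced anisotropic flows for $n\le3$. The restriction on $n$ comes from the use of boundary regularity of minimizers. In smooth bounded containers of any dimension, Eto and Jang \cite{EJ}, improving on Eto and Giga \cite{EG}, proved that the level-set version of the scheme, in the spirit of Chambolle \cite{Ch}, converges to the viscosity solution when $\beta$ is Lipschitz. These convergence theorems are qualitative. Our first result gives the optimal rate in every dimension, with no more regularity than is assumed in \cite{Kh1}.

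\begin{theorem}[\textbf{Consistency with optimal rate}]\label{teo:smooth}
Let $n\ge2$, assume \eqref{beta}, and let $\{E(t)\}_{t\in[0,T^\dag)}$ be a smooth flow with contact angle $\beta$ starting from $E_0$. For every $T\in(0,T^\dag)$ there are $C,\tau_0>0$ such that every flat flow starting from $E_0$ with $\tau<\tau_0$ satisfies
\begin{equation}\label{rate1}
\dist_H\big(\Omega\cap\p E(\tau,\intpart{t/\tau}),\,\Omega\cap\p E(t)\big)+|E(\tau,\intpart{t/\tau})\Delta E(t)|\le C\tau,\qquad t\in[0,T],
\end{equation}
where $\dist_H$ is the Hausdorff distance. In particular, $F(t)=E(t)$ on $[0,T^\dag)$ for every $F(\cdot)\in GMM(\cF_\beta,E_0)$.
\end{theorem}

Our second result removes both the smoothness of $E_0$ and the restriction $T<T^\dag$. The smooth flow is replaced by a viscosity solution of
\begin{equation}\label{levelset}
\begin{cases}
u_t=|\nabla u|\dv\frac{\nabla u}{|\nabla u|}&\text{in }\Omega\times(0,+\infty),\\
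-\p_nu-\beta|\nabla u|=0&\text{on }\p\Omega\times(0,+\infty).
\end{cases}
\end{equation}
We refer to \cite{Ba,Gi,IS} for the well-posedness of such problems.

\begin{theorem}[\textbf{Rate through singularities}]\label{teo:weak}
Let $n\ge2$, assume \eqref{beta} and let $T>0$. There are $C,\tau_0>0$, depending only on $n,\alpha,\beta,T$, with the following property. Let $E_0\in BV(\Omega;\{0,1\})$ be bounded, and let $u$ be a continuous viscosity solution of \eqref{levelset} such that $u(\cdot,0)$ is $1$-Lipschitz and $\{u(\cdot,0)<0\}\subset E_0\subset\{u(\cdot,0)\le0\}$. Then every flat flow starting from $E_0$ with $\tau<\tau_0$ satisfies
\begin{equation}\label{rate2}
\big\{u(\cdot,k\tau)\le -C\sqrt{\tau|\log\tau|}\big\}\subset E(\tau,k)\subset\big\{u(\cdot,k\tau)< C\sqrt{\tau|\log\tau|}\big\},\qquad k\tau\le T.
\end{equation}
In particular, $\{u(\cdot,t)<0\}\subset F(t)\subset\{u(\cdot,t)\le0\}$ for all $t\ge0$ and $F(\cdot)\in GMM(\cF_\beta,E_0)$.
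\end{theorem}

The inclusions are understood up to negligible sets. In Section \ref{sec:sharp} we show that the error cannot be replaced by $o(\tau)$ in \eqref{rate1}, nor by $o(\sqrt\tau)$ in \eqref{rate2}. We do not know whether the logarithm in \eqref{rate2} is necessary, and we do not treat anisotropies, forcing terms or curved containers.

For smooth closed hypersurfaces and the thresholding scheme, an optimal rate was obtained by K.~Ishii \cite{Is}. We are not aware of an earlier estimate like \eqref{rate2} for minimizing movements, even in the absence of a boundary.

Let us describe the proofs. A local calibration shows that minimizers satisfy their Euler--Lagrange equation and Young's law in a viscosity sense (Lemma \ref{lem:touch}). This idea is classical away from the boundary, see e.g.\ \cite{CC,CN}, and it makes regularity theory for minimizers unnecessary. Two obstacles to \eqref{rate1} remain. First, the scheme is not consistent in a layer of width $O(\tau)$ along $\p\Omega$, because normal segments may leave $\Omega$ there. Second, under our hypotheses the acceleration of the smooth flow need not be bounded near $t=0$ or near $\p\Omega$. We absorb both errors by correctors that depend only on height and time.

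For Theorem \ref{teo:weak} we double the space and time variables, as in the error estimates of Crandall and Lions \cite{CL}. As in \cite{Ba,IS}, the penalization is adapted to the boundary condition. The exponent $1/2$ comes from a term which comparison arguments usually discard: the mean curvatures of parallel surfaces at distance $\delta$ differ by an amount of order at least $\delta\kappa^2$. This gain pays for a weak penalization of the time variables and for the boundary layer.

Section \ref{sec:prelim} collects the facts we need about smooth, level-set and flat flows. Theorems \ref{teo:smooth} and \ref{teo:weak} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}, and Section \ref{sec:sharp} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We write $x=(x',x_n)$ and $\nabla=(\nabla',\p_n)$. Decreasing $\alpha$, we assume $\alpha<1$. Set
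$$
\Pi(p):=I-\frac{p\otimes p}{|p|^2},\qquad \cB(x,p):=p_n+\beta(x)|p|,
$$
and note that
\begin{equation}\label{oblique}
\cB(x,p+\lambda\be_n)\ge\cB(x,p)+(1-\|\beta\|_\infty)\lambda,\qquad\lambda\ge0.
\end{equation}
Sets of locally finite perimeter are identified with their points of density one. Since $\Omega$ is convex, the $1$-Lipschitz function $\sd_E:=\dist(\cdot,E)-\dist(\cdot,\Omega\setminus E)$ on $\cl\Omega$ is the signed distance from $\Omega\cap\p^*E$. Up to an additive constant, the last term of $\cF_\beta$ equals $\frac1\tau\int_E\sd_{E_0}\,dx$.

Passing to complements in $\Omega$ changes the sign of $\sd$, and it preserves minimality under bounded perturbations if $\beta$ is replaced by $-\beta$. We therefore use the following convention:
\begin{equation}\label{convention}
\text{$E_k$ denotes either $E(\tau,k)$, or $\Omega\setminus E(\tau,k)$ with $\beta$ replaced by $-\beta$;}\quad K_k:=\cl{E_k}.
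\end{equation}
Thus only one inclusion has to be proved in each theorem.

\subsection{Smooth evolution of droplets}\label{sec:smooth}

By a \emph{smooth flow with contact angle $\beta$} we mean a family of bounded sets $E(t)\subset\Omega$ with the following properties. The free boundaries $\Gamma(t):=\cl{\Omega\cap\p E(t)}$ are embedded hypersurfaces with (possibly empty) boundary $\Gamma(t)\cap\p\Omega$. On each interval $[0,T]$ with $T<T^\dag$ they have a parametrization of parabolic class $C^{2+\alpha,1+\alpha/2}$. They move by mean curvature, and $\nu_{E(t)}\cdot\be_n=-\beta$ on $\Gamma(t)\cap\p\Omega$. This is the regularity used in \cite{Kh1}.

\begin{lemma}[\textbf{Defining function}]\label{lem:Phi}
Let $T<T^\dag$. There are $c_0,C>0$ and $\Phi\in C^{2+\alpha,1+\alpha/2}(\cl\Omega\times[0,T])$ such that $\Phi=1$ for large $|x|$, $\Phi(\cdot,t)$ has the sign of $\sd_{E(t)}$, and $|\Phi|$ is comparable to $\min\{1,\dist(x,\Gamma(t))\}$. Moreover:
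\begin{itemize}
\item[\rm(a)] in $\{|\Phi|\le c_0\}$ we have $|\nabla\Phi|\ge2c_0$, also $|\nabla'\Phi|\ge2c_0$ if $x_n\le c_0$, and
$$
|\Phi_t-\Pi(\nabla\Phi):\nabla^2\Phi|\le C|\Phi|,\qquad |\cB(x,\nabla\Phi)|\le C|\Phi|\ \text{ if }x_n=0;
$$
\item[\rm(b)] in $\Omega\times(0,T]$ we have $|\nabla\Phi_t|\le Ct^{-1/2}$ and $|\Phi_{tt}|\le C(t^{\alpha/2-1}+t^{-1/2}x_n^{\alpha-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1: local graphs.} Near each point of $\bigcup_t\Gamma(t)\times\{t\}$, the set $E(t)$ is the subgraph, in some direction $\be$, of a function $f\in C^{2+\alpha,1+\alpha/2}$. At points of $\p\Omega$ we can take $\be\perp\be_n$, since $\|\beta\|_\infty<1$. Then $x_n\ge0$ is one of the variables of $f$ and, with $v:=\sqrt{1+|\nabla f|^2}$,
$$
f_t=v\dv(\nabla f/v),\qquad \p_nf/v=\beta(x+f\be)\quad\text{on }\{x_n=0\}.
$$
The function $f$ is smooth where $x_n,t>0$. The quotients $w:=(f(\cdot,t)-f(\cdot,t-h))/h$ are bounded in $C^{\alpha,\alpha/2}$ uniformly in $h$. Subtracting the equations at the two times gives
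$$
w_t=\dv(\mathbf A\nabla w)+\mathbf b\cdot\nabla w,\qquad (\mathbf A\nabla w)\cdot\be_n=g\quad\text{on }\{x_n=0\}.
$$
Here $\mathbf A$ is uniformly elliptic, and $g$ is $vw$ times an average of $\p_\be\beta$. Hence $\mathbf A,\nabla\mathbf A,\mathbf b,g$ are bounded in $C^{\alpha,\alpha/2}$.

Let $Q_r:=(B_r(x)\cap\{x_n>0\})\times(t-r^2,t]$, with $r\le1$. The Schauder estimate for conormal problems \cite[Chapter IV]{Li} states that every solution $W$ of this linear problem satisfies
$$
r\sup_{Q_{r/2}}|\nabla W|+r^{1+\alpha}[W]_{1+\alpha;Q_{r/2}}\le C\Big(\sup_{Q_r}|W|+r\|g\|_{C^{\alpha,\alpha/2}}\Big),
$$
where $[\,\cdot\,]_{1+\alpha}$ is the seminorm of $C^{1+\alpha,(1+\alpha)/2}$. Take $(x,t)$ in a slightly smaller chart, $r=c\sqrt t$ with $c$ small, $h<t/2$, and $W=w-w(x,t)$. Since $|W|\le Cr^\alpha$, we get $|\nabla w|\le Cr^{\alpha-1}$ and $[w]_{1+\alpha}\le C/r$ in $Q_{r/2}$.

Next let $\rho:=\frac12\min\{x_n,r\}$, and subtract from $w$ its first order spatial Taylor polynomial at $(x,t)$. The difference is bounded by $C\rho^{1+\alpha}/r$ in $Q_\rho$. It solves the same interior equation with a source term whose $C^{\alpha,\alpha/2}$-norm is at most $Cr^{\alpha-1}$. The interior Schauder estimate gives $|w_t(x,t)|\le C\rho^{\alpha-1}/r$. Letting $h\to0$, we obtain the bounds in (b) for $f$. In charts away from $\p\Omega$ they follow from the interior estimate in $Q_r$ alone.

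\smallskip
{\it Step 2: gluing.} Take finitely many such charts and set $\phi_i:=x\cdot\be^i-f_i$ in each of them. Add the space-time interior and exterior of the flow to the cover, with $\phi_i:=-1$ and $\phi_i:=1$ respectively. Let $\Phi:=\sum\chi_i\phi_i$, where $\{\chi_i\}$ is a subordinate smooth partition of unity.

All $\phi_i$ have the sign of $\sd_{E(t)}$, and on $\Gamma(t)$ their gradients are positive multiples of $\nu_{E(t)}$. Together with Step 1 this gives every assertion except the two displayed inequalities in (a). Near $\Gamma(t)$ only graph charts contribute, and $\p_t\phi_i=\Pi(\nabla\phi_i):\nabla^2\phi_i$. Hence
$$
\Phi_t-\Pi(\nabla\Phi):\nabla^2\Phi=\sum_i\big(\Pi(\nabla\phi_i)-\Pi(\nabla\Phi)\big):\big(\chi_i\nabla^2\phi_i+2\nabla\chi_i\otimes\nabla\phi_i\big)+O(|\Phi|).
$$
The matrices $\Pi(\nabla\phi_i)-\Pi(\nabla\Phi)$ are Lipschitz in $x$ and vanish on $\Gamma(t)$, so the sum is $O(|\Phi|)$. Likewise, $\cB(\cdot,\nabla\Phi)$ is Lipschitz on $\p\Omega$ and vanishes on $\Gamma(t)\cap\p\Omega$, where $\nabla'\Phi\ne0$.
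\end{proof}

\subsection{Level-set evolution of droplets}

Let $u$ be a continuous viscosity solution of \eqref{levelset}. In the second case of \eqref{convention} we replace $u$ by $-u$, which solves the problem with $-\beta$. For $\ell\in\R$ set
\begin{equation}\label{defZ}
Z:=\{(y,s)\in\cl\Omega\times[0,+\infty):u(y,s)\ge\ell\},\qquad Z(s):=\{y:(y,s)\in Z\}.
\end{equation}
We use only the following standard property (cf.\ \cite[Chapter 5]{Gi}).

\begin{lemma}\label{lem:Z}
Let $\varphi\in C^2$ have a local minimum relative to $Z$ at $(y,s)$, with $s>0$. If $y\in\p\Omega$, assume $\cB(y,\nabla\varphi(y,s))<0$. Then at $(y,s)$
$$
\varphi_s\le(n-1)\|\nabla^2\varphi\|,\qquad\text{and}\qquad\varphi_s\le\Pi(\nabla\varphi):\nabla^2\varphi\quad\text{if }\nabla\varphi\neq0,
$$
where $\|\cdot\|$ is the operator norm.
\end{lemma}

\begin{proof}
Adding a quartic term, we may assume that the minimum is strict. Problem \eqref{levelset} is invariant under smooth changes of the dependent variable with positive derivative. So $u_j:=-j^{-1}e^{-j^2(u-\ell)}$ is a subsolution. These functions are negative, tend to $0$ on $Z$, and tend to $-\infty$ locally uniformly off $Z$. Thus $u_j-\varphi$ has local maxima converging to $(y,s)$. For large $j$ the boundary alternative $\cB\ge0$ in the definition of subsolution is excluded there, and we pass to the limit in the differential inequality.
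\end{proof}

\subsection{Barriers for minimizers of $\cF_\beta$}

If $E_{k-1}$ is $\emptyset$ or $\Omega$, then $E_k=E_{k-1}$ and the statements below are trivial. We disregard these cases in the proofs.

\begin{lemma}\label{lem:calib}
Let $k\ge1$, let $W\subset\R^n$ be bounded and open with $\cH^{n-1}(\p W\cap\p^*E_k)=0$, and let $X\in C^1(\cl W;\R^n)$ with $|X|\le1$. Assume that near $K_k\cap\p W$ the boundary of $W$ is $C^1$ with inner unit normal $X$, and that $X_n+\beta\ge0$ on $W\cap\p\Omega$. If $\dv X+\sd_{E_{k-1}}/\tau>0$ in $W\cap\Omega$, then $W\cap K_k=\emptyset$.
\end{lemma}

\begin{proof}
Let $D:=E_k\cap W$. Comparison of $E_k$ with $E_k\setminus W$ and the divergence theorem give, respectively,
\begin{gather*}
P(E_k,\Omega\cap W)+\int_{\p\Omega}\beta\chi_D\,d\cH^{n-1}+\frac1\tau\int_D\sd_{E_{k-1}}dx\le\cH^{n-1}(E_k\cap\p W),\\
\int_D\dv X\,dx\le P(E_k,\Omega\cap W)-\cH^{n-1}(E_k\cap\p W)-\int_{\p\Omega}X_n\chi_D\,d\cH^{n-1}.
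\end{gather*}
Adding these, we get $\int_D(\dv X+\sd_{E_{k-1}}/\tau)\,dx\le0$. Hence $|D|=0$.
\end{proof}

\begin{lemma}[\textbf{Touching a minimizer}]\label{lem:touch}
Let $k\ge1$ and let $\varphi\in C^2$ have a local maximum relative to $K_k$ at $x$, with $p:=\nabla\varphi(x)\ne0$. If $x\in\p\Omega$, assume $\cB(x,p)>0$. Then, with $\kappa:=\Pi(p):\nabla^2\varphi(x)/|p|$,
\begin{equation}\label{EL}
\sd_{E_{k-1}}(x)\le-\tau\kappa .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the maximum is strict. Let $X:=\nabla\varphi/|\nabla\varphi|$, so that $\dv X(x)=\kappa$. If \eqref{EL} fails, there is a small ball $U$ around $x$ such that $\dv X+\sd_{E_{k-1}}/\tau>0$ in $U\cap\Omega$ and $X_n+\beta>0$ on $U\cap\p\Omega$. For a.e.\ small $\epsilon>0$, Lemma \ref{lem:calib} applies to $W:=U\cap\{\varphi>\varphi(x)-\epsilon\}$. This contradicts $x\in W\cap K_k$.
\end{proof}

We shall use \eqref{EL} as follows. Suppose it holds for some number $\kappa$, and let $h\le\kappa$ and $p\neq0$. If $h\le0$, then $\cl B_{\tau|h|}(x)$ meets $K_{k-1}$. If $h>0$, then $\cl B_{\tau h}(x)\cap\cl\Omega\subset K_{k-1}$. Hence there is $\hat x\in K_{k-1}$ such that
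\begin{equation}\label{back}
|\hat x-x|\le\tau|h|,\qquad 
\frac{p\cdot(\hat x-x)}\tau\ge
\begin{cases}
h|p|&\text{if $h\le0$ or $x+\tau hp/|p|\in\cl\Omega$},\\
h|p'|&\text{whenever $h>0$}.
\end{cases}
\end{equation}
The second bound is achieved by a horizontal displacement.

\subsection{Comparison with truncated balls}

The next lemma plays the role of the comparison with Winterbottom shapes in \cite{Kh1}.

\begin{lemma}\label{lem:speed}
There is $C=C(n,\|\beta\|_\infty)$ such that
\begin{itemize}
\item[\rm(a)] $\dist(x_0,K_j)\le C\sqrt{(k-j)\tau}$ whenever $x_0\in K_k$ and $0\le j<k$;
\item[\rm(b)] $\dist(x_0,Z(s_0))\le C\sqrt{s_1-s_0}$ whenever $x_0\in Z(s_1)$ and $0\le s_0<s_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the distance in question is at least $3R>0$. Set $b:=(1+\|\beta\|_\infty)/2$ and $z:=x_0+bR\be_n$.

(a) First let $k=j+1$. If $R^2>2n\tau$, then for a.e.\ $r\in(bR,R)$ Lemma \ref{lem:calib} applies to $W=B_r(z)$ and $X=(z-x)/r$. Indeed, $X_n\ge b$ on $\p\Omega$, $\dv X\ge-2n/R$, and $\sd_{E_j}\ge R$ in $W$. This is impossible since $x_0\in W$. So each $K_i$ lies within $3\sqrt{2n\tau}$ of $K_{i-1}$.

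For general $k$, assume $R\ge12\sqrt{2n\tau}$ and $(1-b)R^2>4n(k-j)\tau$. Let $R_i:=\min\{R,\dist(z,K_i)\}$, so that $R_j=R$. If $R_{i-1}\ge R/2$, then $R_i\ge R/4$ by the one-step bound. If moreover $R_i<R$, Lemma \ref{lem:touch} applies to $-|x-z|$ at a point of $K_i$ nearest to $z$, with $\kappa=-(n-1)/R_i$. In either case $R_i\ge R_{i-1}-4n\tau/R$. By induction $R_k>bR$, which contradicts $x_0\in K_k$.

(b) Minimize $\varphi:=|y-z|^2+2n(s-s_0)$ over $Z\cap\{s\ge s_0\}$. If the minimum is less than $R^2$, it is attained at a time $s>s_0$, and $\cB(y,\nabla\varphi)=-2z_n+2\beta|y-z|<0$ in case $y\in\p\Omega$. Lemma \ref{lem:Z} then gives $2n\le2(n-1)$. Therefore $\varphi(x_0,s_1)\ge R^2$, that is, $(1-b^2)R^2\le2n(s_1-s_0)$.
\end{proof}

\section{Proof of Theorem \ref{teo:smooth}}\label{sec:proof1}

Let $\Phi$ be given by Lemma \ref{lem:Phi}; in the second case of \eqref{convention} replace it by $-\Phi$. It suffices to prove that
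\begin{equation}\label{goal1}
\Phi(\cdot,k\tau)\le C\tau\quad\text{on }K_k,\qquad k\tau\le T.
\end{equation}
Indeed, $\Phi$ is Lipschitz in time, so the two cases of \eqref{goal1} give
$$
\Omega\cap\{\Phi(\cdot,t)<-C\tau\}\subset E(\tau,\intpart{t/\tau})\subset\{\Phi(\cdot,t)\le C\tau\}.
$$
Thus the symmetric difference and the discrete free boundary lie within $C\tau$ of $\Gamma(t)$. Conversely, by the gradient bounds in Lemma \ref{lem:Phi} (a), for $x\in\Gamma(t)$ the convex set $\Omega\cap B_{C'\tau}(x)$ meets both $\{\Phi<-C\tau\}$ and $\{\Phi>C\tau\}$. Hence it meets the discrete free boundary, and \eqref{rate1} follows.

\smallskip
{\it Step 1: the correctors.} Set $L:=1+(\|\Phi_t\|_\infty+1)/c_0$ and $\eta(\xi):=\exp(-\xi^{1+\alpha})$. For $z\ge0$ and $t>0$ define
$$
q(z,t):=t^{\alpha/2}\,\eta\Big(\sqrt{(z^2+\tau^2)/t}\Big),\qquad l(z):=3(L\tau)^2\big(1-e^{-z/(L\tau)}\big),
$$
and let $q(z,0):=0$. We have $-C\le\eta'\le0$ and $\eta''(\xi)\le C-c\xi^{\alpha-1}$, and $z\mapsto\sqrt{z^2+\tau^2}$ is convex. Therefore
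\begin{equation}\label{q}
\begin{gathered}
0\le q\le t^{\alpha/2},\qquad q_t\ge0,\qquad q_z(0,t)=0,\qquad|q_z|\le Ct^{(\alpha-1)/2},\\
q_{zz}\le Ct^{\alpha/2-1}-c\,t^{-1/2}z^{\alpha-1}\one_{\{z\ge\tau\}},\qquad 0\le l'\le3L\tau,\qquad l''\le-\one_{\{z\le L\tau\}}.
\end{gathered}
\end{equation}
For $\theta\ge\theta_0:=A^3\tau$ let
$$
\omega^\theta(z,t):=\theta e^{\Lambda t}(1+e^{-Nz})+A\tau q(z,t)+A^2\tau t^{\alpha/2}+A\,l(z).
$$
We choose first $N$, then $A$ and $\Lambda$ large, and finally $\tau$ small. In Steps 2 and 3 the constants $c,C$ do not depend on $A,\Lambda,\tau$. For large $A$ and small $\tau$,
\begin{equation}\label{omega}
\theta e^{\Lambda t}\le\omega^\theta\le3\theta e^{\Lambda t},\qquad A\,l'\le\theta_0 .
\end{equation}
We show by induction that $\Phi(x,k\tau)\le\omega^{\theta_0}(x_n,k\tau)$ on $K_k$, which implies \eqref{goal1}. For $k=0$ this is clear.

\smallskip
{\it Step 2: a contact point.} Suppose the claim holds for $k-1$ and fails for $k$, and put $t:=k\tau$. Let $\theta>\theta_0$ be the least number such that, with $\omega:=\omega^\theta$ and $\psi:=\Phi-\omega$, we have $\psi(\cdot,t)\le0$ on $K_k$. Since $K_k\cap\{\Phi(\cdot,t)\ge0\}$ is compact, $\psi(x,t)=0$ for some $x\in K_k$. Moreover,
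\begin{equation}\label{previous}
\psi(\cdot,t-\tau)\le0\quad\text{on }K_{k-1}.
\end{equation}
Write
$$
z:=x_n,\qquad\Theta:=\theta e^{\Lambda t},\qquad\epsilon:=\tau t^{\alpha/2-1}\in[c\tau,\tau^{\alpha/2}],\qquad p:=\nabla\psi(x,t).
$$
By \eqref{omega}, $\Theta\le\Phi(x,t)\le3\Theta$. By Lemma \ref{lem:speed} (a) and the induction hypothesis, $\Phi(x,t)\le C\sqrt\tau$. So Lemma \ref{lem:Phi} (a) applies at $(x,t)$.

If $z=0$, then $\omega_z\le-(N-1)\Theta$, and \eqref{oblique} gives
$$
\cB(x,p)\ge-C\Theta+(1-\|\beta\|_\infty)(N-1)\Theta .
$$
We fix $N$ so that this is positive. By \eqref{q}, both $|\omega_z(\cdot,t)|$ and $\omega_{zz}(\cdot,t)$ are bounded above by $C(\Theta+A\epsilon)$, which tends to $0$ with $\tau$. In particular $c_0\le|p|\le C$, and $|p'|\ge c_0$ if $z\le c_0$.

Consider the truncation error
$$
\varrho:=\tau^{-1}\big|\Phi(x,t-\tau)-\Phi(x,t)+\tau\Phi_t(x,t)\big|\le C\tau^{\alpha/2}.
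$$
For $s\in[t-\tau,t]$ we have $(s-t+\tau)/\tau\le s/t$. Hence, if $z>0$, Taylor's formula and Lemma \ref{lem:Phi} (b) also give
$$
\varrho\le\int_{t-\tau}^t\frac st\,|\Phi_{tt}(x,s)|\,ds\le C\big(\epsilon+\tau t^{-1/2}z^{\alpha-1}\big).
$$
Lemma \ref{lem:touch} gives \eqref{EL} with $\kappa|p|=\Pi(p):\nabla^2\Phi-\omega_{zz}|p'|^2/|p|^2$, and we have
\begin{equation}\label{kappa1}
\kappa|p|\ge\Phi_t(x,t)-C_0(\Theta+A\epsilon)+cA\big(\varrho+\one_{\{z\le L\tau\}}\big).
\end{equation}
To see this, note that $\Pi(p):\nabla^2\Phi\ge\Phi_t-C(\Theta+A\epsilon)$ by Lemma \ref{lem:Phi} (a). If $z\le c_0$, use $|p'|\ge c_0$, \eqref{q} and the two bounds on $\varrho$ (the first one when $z<\tau$). If $z>c_0$, then $\varrho\le C\epsilon$ and the indicator vanishes, so the bound $\omega_{zz}\le C(\Theta+A\epsilon)$ suffices.

\smallskip
{\it Step 3: one step back.} Let $\hat x\in K_{k-1}$ with $|\hat x-x|\le L\tau$. Lemma \ref{lem:Phi} (b) gives $|\nabla\Phi(x,t)-\nabla\Phi(x,t-\tau)|\le C\epsilon$. Hence
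$$
\Phi(\hat x,t-\tau)\ge\Phi(x,t)+\nabla\Phi(x,t)\cdot(\hat x-x)-\tau\big(\Phi_t(x,t)+\varrho+C\epsilon\big).
$$
Since $q_t\ge0$, $\Lambda\tau\le1$ and $\omega_{zz}(\cdot,t)\le1$, we also have
$$
\omega(\hat x_n,t-\tau)\le\omega(z,t)+\omega_z(z,t)(\hat x_n-z)+C\tau^2-\tfrac\tau2\big(\Lambda\Theta+\alpha A^2\epsilon\big).
$$
Subtracting and using \eqref{previous}, we obtain
\begin{equation}\label{upper1}
\frac{p\cdot(\hat x-x)}\tau\le\Phi_t(x,t)+\varrho+C\epsilon-\tfrac12\big(\Lambda\Theta+\alpha A^2\epsilon\big).
\end{equation}

Suppose $z>L\tau$, and define $h$ by $h|p|=\Phi_t(x,t)-C_0(\Theta+A\epsilon)+\varrho$. Then $|h|\le L$ for small $\tau$, and $h\le\kappa$ by \eqref{kappa1} for large $A$. The first case of \eqref{back} and \eqref{upper1} give
$$
\tfrac12\big(\Lambda\Theta+\alpha A^2\epsilon\big)\le C_0(\Theta+A\epsilon)+C\epsilon ,
$$
which is false for large $A$ and $\Lambda$.

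Suppose $z\le L\tau$. For large $A$, \eqref{kappa1} gives $\kappa\ge L$. The second case of \eqref{back} with $h=L$ provides $\hat x$ for which the left side of \eqref{upper1} is at least $Lc_0\ge\|\Phi_t\|_\infty+1$. The right side is at most $\|\Phi_t\|_\infty+C\tau^{\alpha/2}$, again a contradiction. \qed

\section{Proof of Theorem \ref{teo:weak}}\label{sec:proof2}

In this section $c,C$ depend only on $n,\alpha,\beta$. The theorem follows from a quantitative avoidance principle between a flat flow and a set $Z$ as in \eqref{defZ}.

\begin{proposition}[\textbf{Avoidance}]\label{prop:avoid}
There are $C_*,M\ge2$ and $\delta_0,T_0\in(0,1)$, depending only on $n,\alpha,\beta$, with the following property. Let $\tau<1/2$ and $\sqrt{12M\tau|\log\tau|}\le\delta\le\delta_0$. If $\dist(K_j,Z(j\tau))\ge C_*\delta$, then
$$
\dist(K_k,Z(k\tau))\ge\delta/C_*\qquad\text{whenever }0\le(k-j)\tau\le T_0 .
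$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{teo:weak}]
Let $I:=\lceil 2T/T_0\rceil$ and take $\ell:=C_*^{2I}\sqrt{12M\tau|\log\tau|}$ in \eqref{defZ}. Let $\tau$ be so small that $\ell\le\delta_0$ and $\tau\le T_0/2$. Since $u(\cdot,0)$ is $1$-Lipschitz and nonpositive on $K_0$, we have $\dist(K_0,Z(0))\ge\ell$. Apply the proposition on $I$ consecutive intervals of length $\tau\intpart{T_0/\tau}\ge T_0/2$, with $\delta=\ell C_*^{1-2i}$ on the $i$-th interval. We find $K_k\cap Z(k\tau)=\emptyset$, that is, $u(\cdot,k\tau)<\ell$ on $K_k$, for $k\tau\le T$. The two cases of \eqref{convention} give the two inclusions in \eqref{rate2}. The assertion about GMM follows from the continuity of $u$.
\end{proof}

\subsection{A distance adapted to Young's law}

Let $\gamma_0:=\beta/\sqrt{1-\beta^2}\in C^{1+\alpha}(\p\Omega)$. Then $\cB(x,p)$ has the same sign as $p_n+\gamma_0(x)|p'|$. Let $a:=1+4\|\gamma_0\|_\infty$. For $\xi\ne0$ and $|\gamma|\le\|\gamma_0\|_\infty$ set
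$$
|\xi|_a:=\sqrt{|\xi'|^2+a^2\xi_n^2},\qquad Q(\xi):=\frac{\xi_n|\xi'|^2}{|\xi|_a^2},\qquad N(\xi,\gamma):=|\xi|_a-\gamma Q(\xi),
$$
and $N(0,\gamma):=0$. The function $N$ is positively $1$-homogeneous in $\xi$ and comparable to $|\xi|$. Hence $c\le|\nabla N|\le C$, where $\nabla N$ always denotes the gradient in $\xi$.

Write $|\xi'|=|\xi|_a\cos\phi$ and $a\xi_n=|\xi|_a\sin\phi$. Direct differentiation gives
$$
|\nabla'N|=\cos\phi\,\big(1-\tfrac{2\gamma}a\sin^3\phi\big)\ge\tfrac12\cos\phi,\qquad \p_nN=a\sin\phi-\gamma\cos^2\phi\,(1-2\sin^2\phi).
$$
Consequently
\begin{equation}\label{N}
\big|\p_nN+\gamma|\nabla'N|-a\sin\phi\big|\le(a-1)\sin^2\phi,\qquad |Q(\xi)|\le C|\xi|\,|\nabla'N|^2 .
\end{equation}
In particular, $\p_nN+\gamma|\nabla'N|$ has the sign of $\xi_n$.

Given $\delta\in(0,1)$, let $\gamma(x)$ be the mollification of $\gamma_0$ at scale $x_n+\delta$, evaluated at $x'$. Then
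$$
|\gamma(x)-\gamma_0(x')|\le C(x_n+\delta),\qquad|\nabla\gamma|\le C,\qquad\|\nabla^2\gamma\|\le C(x_n+\delta)^{\alpha-1}.
$$
For $x,y\in\cl\Omega$ define
$$
r(x,y):=\frac{N(y-x,\gamma(x))}\delta+\chi(x_n)+\chi(y_n),\qquad\chi(z):=\tfrac18\Big(e^{-a_1z}+e^{-(z+\delta)^{1+\alpha/2}}\Big).
$$
Since $0\le\chi\le1/4$, the distance $|x-y|$ is comparable to $\delta$ when $1\le r\le7$.

\begin{lemma}\label{lem:gauge}
For a suitable $a_1=a_1(n,\alpha,\beta)$ the following hold wherever $1\le r\le7$.
\begin{itemize}
\item[\rm(a)] $\cB(x,-\nabla_xr)>0$ if $x\in\p\Omega$, and $\cB(y,\nabla_yr)<0$ if $y\in\p\Omega$.
\item[\rm(b)] $|\delta\nabla_xr+\nabla N|+|\delta\nabla_yr-\nabla N|\le C\delta$ and $\|\nabla^2r\|\le C/\delta^2$.
\item[\rm(c)] If $|v|,|\tilde v|\le2$ and $d:=x_n+\delta$, the second derivative of $r$ along $(v,\tilde v)$ satisfies
$$
\nabla^2r[(v,\tilde v)]\le C\Big(1+\frac{|v-\tilde v|^2}{\delta^2}\Big)+Cd^{\alpha-1}|\nabla'N|^2-c\,d^{\alpha/2-1}v_n^2 .
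$$
\end{itemize}
\end{lemma}

\begin{proof}
With $\xi=y-x$ we have
$$
-\delta\nabla_xr=\nabla N+Q\nabla\gamma-\delta\chi'(x_n)\be_n,\qquad\delta\nabla_yr=\nabla N+\delta\chi'(y_n)\be_n .
$$
If $x_n=0$, then $\xi_n\ge0$ and $|\gamma(x)-\gamma_0(x')|+|Q|\le C\delta$. By \eqref{N}, the vector $p=-\delta\nabla_xr$ satisfies $p_n+\gamma_0(x')|p'|\ge(a_1/8-C)\delta$. If $y_n=0$, then $\xi_n\le0$ and $|\gamma(x)-\gamma_0(y')|\le C\delta$, so $p=\delta\nabla_yr$ satisfies $p_n+\gamma_0(y')|p'|\le(C-a_1/8)\delta$. Here $C$ is independent of $a_1$, and we fix $a_1$ so large that (a) holds.

Now $|\chi'|\le C$ and $-C/\delta\le\chi''(z)\le C-c(z+\delta)^{\alpha/2-1}$. Moreover,
\begin{multline*}
\nabla^2r[(v,\tilde v)]=\frac1\delta\Big(\nabla^2N[\tilde v-v]-2(\nabla\gamma\cdot v)\,\nabla Q\cdot(\tilde v-v)-Q\,\nabla^2\gamma[v]\Big)\\
+\chi''(x_n)v_n^2+\chi''(y_n)\tilde v_n^2 .
\end{multline*}
Since $\|\nabla^2N\|\le C/\delta$ and $|\nabla Q|\le C$, these formulas and \eqref{N} give (b) and (c).
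\end{proof}

\subsection{Proof of Proposition \ref{prop:avoid}}

After a shift of time we may assume $j=0$. Set
$$
m:=12|\log\tau|,\qquad\eta:=\tau/\delta^2,\qquad\text{so that}\qquad\eta\le m\eta\le1/M .
$$
The proof involves constants $A_0\ge12$, $A\ge1$, $L\ge1$ and $\Lambda\ge3$, which will be fixed in terms of $n,\alpha,\beta$. The constants $c,C,c_i,C_i$ do not depend on these four. We choose $M$ large and $\delta_0$ small at the end, and $o(1)$ denotes quantities which this choice makes uniformly as small as we wish. Note that $\tau=o(1)$.

\smallskip
{\it Step 1: the penalization.} Let $G(r)$ be the product of $m^{-1}\log(1+e^{m(r-3)})$ with a fixed smooth nondecreasing cutoff, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Then $G$ is nondecreasing, $G(r)\ge(r-3)_+$, $G(3)<1$, and
\begin{equation}\label{G}
G+|G'|+|G''|\le\tau^5\ \text{ on }[0,\tfrac52],\qquad0<G'\le1,\quad0\le G''\le mG'\ \text{ on }[2,+\infty).
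\end{equation}
For $z,s\ge0$ set
$$
\sigma:=s+\delta^2,\qquad\epsilon:=\frac{L\tau}\delta=L\eta\delta,\qquad\vartheta(z,s):=A\epsilon\sqrt\sigma\,\Big(1-e^{-\sqrt{(z^2+\epsilon^2)/\sigma}}\Big).
$$
The time shift $\vartheta$ will compensate for the boundary layer $\{x_n\le\epsilon\}$. We may assume $A\epsilon\le\delta/2$. Then
\begin{equation}\label{theta}
\begin{gathered}
0<\vartheta\le\tfrac12\delta\sqrt\sigma,\qquad0\le\vartheta_s\le\frac{A\epsilon}{2\sqrt\sigma}\le\frac14,\qquad0\le\vartheta_z\le A\epsilon,\\
\vartheta_z(0,s)=0,\qquad\vartheta_{zz}\ge\frac A8\one_{\{z\le\epsilon\}}-\frac{A\epsilon}{\sqrt\sigma}.
\end{gathered}
\end{equation}
Consider the smooth function
$$
\Psi(x,y,t,s,\lambda):=G(r(x,y))+\frac{A_0\big(s-t-\lambda\vartheta(x_n,s)\big)^2}{\delta^2\sigma}+\frac1m\log\frac\sigma{\delta^2}+\Lambda s+\tau^3e^{-y_n}.
$$
We claim that
\begin{equation}\label{goal2}
\Psi\ge3\qquad\text{whenever }t=k\tau,\ x\in K_k,\ (y,s)\in Z,\ \lambda\in[0,1].
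\end{equation}
This implies the proposition. Indeed, for $s=t\le T_0:=1/\Lambda$ and $\lambda=0$ the last four terms of $\Psi$ add up to at most $2$. So $G(r)\ge1$, whence $r\ge3$ and $|x-y|\ge c\delta$.

Suppose that \eqref{goal2} fails. All terms of $\Psi$ are nonnegative. So where $\Psi\le3$ we have, with $\zeta:=s-t-\lambda\vartheta$,
\begin{equation}\label{apriori}
r\le6,\qquad|x-y|\le C\delta,\qquad s\le1,\qquad|\zeta|\le\tfrac12\delta\sqrt\sigma,\qquad|s-t|\le\delta\sqrt\sigma .
\end{equation}
In the first case of \eqref{convention} the sets $K_k$ are bounded. In the second case $Z(0)$ is bounded, and hence so is $Z\cap\{s\le1\}$ by Lemma \ref{lem:speed} (b). Therefore $\Psi$ attains its minimum over the set in \eqref{goal2}. From now on $(x,y,t,s,\lambda)$, with $t=k\tau$, is a minimum point.

If $s=0$ or $t=0$, then \eqref{apriori} gives $s,t\le2\delta^2$, and Lemma \ref{lem:speed} yields $\dist(K_0,Z(0))\le C\delta$. We exclude this by taking $C_*$ large. Thus $s>0$ and $k\ge1$. Set
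$$
w:=\frac{2A_0\zeta}{\delta^2\sigma}=-\Psi_t,\qquad S:=\frac1{m\sigma}+\Lambda,\qquad\text{so that}\qquad\frac\eta\sigma=o(1)S .
$$
By minimality, $\lambda=1$ if $w>0$ and $\lambda=0$ if $w<0$. Hence $\lambda w=w_+$. Since $\frac{\delta^2w^2}{4A_0}=\frac{|w\zeta|}{2\sigma}\le\frac{|w|}4$, we have
\begin{equation}\label{Psis}
\Psi_s=w-w_+\vartheta_s-\frac{\delta^2w^2}{4A_0}+S\ \ge\ w-\frac{|w|}2+S .
\end{equation}
If $w<0$, comparison with the point $(\hat x,y,t-\tau,s,0)$ gives
\begin{equation}\label{wneg}
|w|\le\frac{G(r(\hat x,y))-G(r(x,y))}\tau+\frac{A_0\eta}\sigma\qquad\text{for every }\hat x\in K_{k-1}.
\end{equation}

\smallskip
{\it Step 2: the gradient does not degenerate.} We show that $r:=r(x,y)>9/4$, and that $g:=G'(r)\in(0,1]$ satisfies
\begin{equation}\label{nondeg}
|w|+S\le C_1g/\delta^2 .
\end{equation}

Suppose $r\le9/4$. By \eqref{G}, $\nabla_y\Psi=-\tau^3e^{-y_n}\be_n+O(\tau^4)$ and $\|\nabla_y^2\Psi\|\le C\tau^3$. So Lemma \ref{lem:Z} applies and gives $\Psi_s\le C\tau^3$. By \eqref{Psis}, $w\le-S/2$. On the other hand, Lemma \ref{lem:speed} (a) provides $\hat x\in K_{k-1}$ with $|\hat x-x|\le C\sqrt\eta\,\delta$, so that $r(\hat x,y)\le5/2$. Then \eqref{wneg} gives $|w|\le\tau^4+o(1)S$, a contradiction.

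Hence $r>9/4$. Put
$$
p:=-\nabla_x\Psi=-g\nabla_xr+w_+\vartheta_z\be_n,\qquad q:=\nabla_y\Psi=g\nabla_yr-\tau^3e^{-y_n}\be_n .
$$
By Lemma \ref{lem:gauge} (a), \eqref{oblique} and $\vartheta_z(0,s)=0$,
\begin{equation}\label{strict}
\cB(x,p)>0\ \text{ if }x\in\p\Omega,\qquad\cB(y,q)<0\ \text{ if }y\in\p\Omega .
\end{equation}
We also note that, by \eqref{G} and $m\eta=o(1)$, for points $\tilde x\in\cl\Omega$ with $|\tilde x-x|\le C\tau/\delta$ we have
\begin{equation}\label{nearby}
2\le r(\tilde x,y)\le7,\qquad G'(r(\tilde x,y))\le2g,\qquad G''(r(\tilde x,y))\le2mg .
\end{equation}

Next, Lemma \ref{lem:Z} gives
\begin{equation}\label{crude}
\Psi_s\le Cg/\delta^2+o(1).
\end{equation}
Indeed, if $g\le\tau^2$, then $\|\nabla^2_y\Psi\|\le Cm\tau=o(1)$. If $g>\tau^2$, then $q\ne0$ and $|\Pi(q)\nabla_yr|\le\tau^3/g$, so the term containing $G''$ contributes at most $m\tau^6/g=o(1)$ to $\Pi(q):\nabla_y^2\Psi$.

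If $w\ge0$, then \eqref{nondeg} follows from \eqref{Psis} and \eqref{crude}. If $w<0$, then $\lambda=0$, and $-r(\cdot,y)$ has a local maximum relative to $K_k$ at $x$. Lemma \ref{lem:touch} applies with $\kappa\ge-C/\delta$, so there is $\hat x\in K_{k-1}$ with $|\hat x-x|\le C\tau/\delta$. By \eqref{wneg} and \eqref{nearby}, $|w|\le Cg/\delta^2+o(1)S$. By \eqref{Psis} and \eqref{crude}, $S\le\frac32|w|+Cg/\delta^2+o(1)$. These two inequalities give \eqref{nondeg}. In particular $g\ge c\delta^2\ge c\tau$.

\smallskip
{\it Step 3: the gain of curvature.} Set
$$
\cG:=\frac{\delta^2w^2}g\le C_1|w|,\qquad\iota:=\delta+\frac{A\epsilon\delta|w|}g\le\delta+C_1AL\eta=o(1).
$$
By Lemma \ref{lem:gauge} (b),
\begin{equation}\label{normals}
|\delta p/g-\nabla N|+|\delta q/g-\nabla N|\le C\iota .
\end{equation}
So $|p|$ and $|q|$ are comparable to $g/\delta$. The unit vectors $\nu:=p/|p|$ and $\tilde\nu:=q/|q|$ satisfy $|\nu-\tilde\nu|\le C\iota$ and $|\nabla'N|\le C(|\nu'|+\iota)$. Since $\epsilon=L\eta\delta$ and $g\le1$, we have
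\begin{equation}\label{errors}
\frac{g\iota^2}{\delta^2}\le2+o(1)\cG,\qquad\frac{mA^2\epsilon^2w^2}g+\frac{A_0A^2\epsilon^2}{\delta^2\sigma}+\frac{A\epsilon|w|}{\sqrt\sigma}=o(1)(\cG+S).
\end{equation}
For the last term we used $A\epsilon|w|/\sqrt\sigma\le AL\eta(\delta^2w^2+1/\sigma)$.

We now apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $K_k$ and $Z$, with $t$ and $\lambda$ frozen. It gives elements of the closed second order superjets of these functions at $x$ and $(y,s)$. Their first order parts are the corresponding derivatives of $\Psi$, and their spatial second order parts $X,Y$ satisfy
\begin{equation}\label{sums}
X[v]+Y[\tilde v]\le\nabla^2_{(x,y)}\Psi[(v,\tilde v)]+|v|^2+|\tilde v|^2,\qquad v,\tilde v\in\R^n .
\end{equation}
The conditions $p,q\ne0$, $s>0$ and \eqref{strict} are open. So Lemmas \ref{lem:Z} and \ref{lem:touch} apply along the approximating jets. In the limit we find that $\Psi_s\le\Pi(q):Y$, and that \eqref{EL} holds at $x$ with $\kappa:=-\Pi(p):X/|p|$.

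Choose orthonormal bases $\{v_i\}$ of $\nu^\perp$ and $\{\tilde v_i\}$ of $\tilde\nu^\perp$ with $|v_i-\tilde v_i|\le C\iota$. For $|\mu|\le1/4$ let $V_i:=(v_i,(1+\mu)\tilde v_i)$. We estimate $\sum_i\nabla^2\Psi[V_i]$ term by term.

We have $\sum_i(v_i\cdot\be_n)^2=|\nu'|^2$. Also $d^{\alpha-1}\le\delta^{-2}$, and $Cd^{\alpha-1}-cd^{\alpha/2-1}$ is bounded above for $d>0$. Hence Lemma \ref{lem:gauge} (c) gives
$$
g\sum_i\nabla^2r[V_i]\le Cg\Big(1+\frac{\mu^2+\iota^2}{\delta^2}\Big).
$$
Since $p\cdot v_i=q\cdot\tilde v_i=0$, we have $g|\nabla r\cdot V_i|\le A\epsilon|w|+2\tau^3$. Therefore
$$
G''(r)\sum_i(\nabla r\cdot V_i)^2\le\frac{CmA^2\epsilon^2w^2}g+C .
$$
The second term of $\Psi$ contributes $\big(\frac{2A_0\lambda^2\vartheta_z^2}{\delta^2\sigma}-w_+\vartheta_{zz}\big)|\nu'|^2$, and the last term contributes at most $C$. Summing \eqref{sums} over the $V_i$ and using \eqref{theta} and \eqref{errors}, we obtain
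$$
\kappa|p|\ge(1+\mu)^2\Psi_s-C_2\Big(1+\frac{g\mu^2}{\delta^2}\Big)-o(1)(\cG+S)+\frac A8w_+|\nu'|^2\one_{\{x_n\le\epsilon\}} .
$$

Take $\mu:=c_2\delta^2w/g$ with $c_2:=\frac14\min\{1/C_1,1/C_2\}$. Then $|\mu|\le1/4$ by \eqref{nondeg}, and
$$
(1+\mu)^2w\ge w+\tfrac74c_2\cG,\qquad C_2g\mu^2/\delta^2\le\tfrac14c_2\cG .
$$
By \eqref{Psis}, \eqref{theta} and \eqref{errors},
$$
(1+\mu)^2(\Psi_s-w)\ge\frac9{16}S-\frac{\cG}{2A_0}-o(1)(\cG+S).
$$
Fix $A_0:=\max\{12,2/c_2\}$ and $\Lambda:=\max\{3,32C_2\}$. We conclude that
\begin{equation}\label{gain}
\kappa|p|\ge w+J+\frac A8w_+|\nu'|^2\one_{\{x_n\le\epsilon\}},\qquad J:=c_2\cG+\frac S2 .
\end{equation}

\smallskip
{\it Step 4: one step back.} We first show that
\begin{equation}\label{upper2}
\hat x\in K_{k-1},\quad|\hat x-x|\le\frac{C\tau\delta(|w|+S)}g\qquad\Longrightarrow\qquad\frac{p\cdot(\hat x-x)}\tau\le w+o(1)J .
\end{equation}
By \eqref{nondeg}, such a point satisfies $|\hat x-x|\le C\tau/\delta$. By \eqref{nearby} and \eqref{nondeg},
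$$
G(r(\hat x,y))-G(r(x,y))-g\nabla_xr\cdot(\hat x-x)\le\frac{Cmg}{\delta^2}|\hat x-x|^2\le C\tau m\eta\,(\cG+S).
$$
Let $\Delta:=\vartheta(\hat x_n,s)-\vartheta(x_n,s)$. By \eqref{theta}, $|\Delta|\le CAL\eta\tau\le\tau$. Since $|\hat x-x|^2\le\tau$, also $\Delta\ge\vartheta_z\cdot(\hat x_n-x_n)-\tau A\epsilon/\sqrt\sigma$. When $(x,t)$ is replaced by $(\hat x,t-\tau)$, the second term of $\Psi$ therefore changes by
$$
w(\tau-\lambda\Delta)+\frac{A_0(\tau-\lambda\Delta)^2}{\delta^2\sigma}\le\tau w-w_+\vartheta_z\cdot(\hat x_n-x_n)+\tau\Big(\frac{A\epsilon|w|}{\sqrt\sigma}+\frac{4A_0\eta}\sigma\Big).
$$
The total change of $\Psi$ is nonnegative by minimality. Together with \eqref{errors} this proves \eqref{upper2}.

Define $h$ by $h|p|=w+J$. Then $h\le\kappa$ by \eqref{gain}, and $|h|\le C\delta(|w|+S)/g\le C_3/\delta$. Fix $L:=\max\{1,C_3\}$, so that $\tau|h|\le\epsilon$. If $h\le0$ or $x+\tau h\nu\in\cl\Omega$, then \eqref{back} provides $\hat x$ with $p\cdot(\hat x-x)/\tau\ge w+J$. This contradicts \eqref{upper2}.

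In the remaining case $h>0$, $\nu_n<0$ and $x_n\le\epsilon$. Then $y_n-x_n\ge-\epsilon$ and $\epsilon=o(1)\delta$, so \eqref{N} and \eqref{normals} give $\nu_n+\gamma(x)|\nu'|\ge-1/2$. Since $\nu_n<0$ and $|\nu_n|+|\nu'|\ge1$, it follows that
$$
|\nu'|\ge c_3:=\frac1{2+2\|\gamma_0\|_\infty}.
$$
Fix $A:=8/c_3^3$ and define $\tilde h$ by $\tilde h|p|=w+J+w_+/c_3$. By \eqref{gain}, $0<\tilde h\le\kappa$, and again $\tilde h\le C\delta(|w|+S)/g$. The second case of \eqref{back} provides $\hat x$ with
$$
\frac{p\cdot(\hat x-x)}\tau\ge c_3(w+J)+w_+\ge w+c_3J .
$$
This contradicts \eqref{upper2} as well. Hence \eqref{goal2} holds. \qed

\section{Sharpness of the rates}\label{sec:sharp}

\begin{proposition}
Let $n\ge2$ and $\beta=0$. The bound $C\tau$ in \eqref{rate1} cannot be replaced by $o(\tau)$, and $C\sqrt{\tau|\log\tau|}$ in Theorem \ref{teo:weak} cannot be replaced by $o(\sqrt\tau)$.
\end{proposition}

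\begin{proof}
Let $E_0:=\Omega\cap B_1(0)$, so that $E(t)=\Omega\cap B_{R(t)}(0)$ with $R(t)^2=1-2(n-1)t$. For $\epsilon>0$ let $R_k:=\max_{K_k}|x+\epsilon\be_n|$, where $K_k=\cl{E(\tau,k)}$, as long as this set is nonempty. Lemma \ref{lem:touch} applied to $|x+\epsilon\be_n|$ and the first case of \eqref{back} give $R_{k-1}\ge R_k+(n-1)\tau/R_k$. We square, sum over $k$, use $R_k\le1+\epsilon$, and let $\epsilon\to0$. This yields
$$
|x|^2\le R(k\tau)^2-(n-1)^2k\tau^2\qquad\text{on }K_k .
$$
Hence both terms on the left of \eqref{rate1} are at least $c\,t\tau$ at the times $t=k\tau\le T$.

For the second assertion let $\epsilon:=\sqrt\tau/8$ and
$$
u(x,t):=\min\Big\{\tfrac12,\ \big|\sqrt{|x|^2+2(n-1)t}-1\big|-\epsilon\Big\},\qquad E_0:=\Omega\cap\{u(\cdot,0)<0\}.
$$
The function $u$ is a continuous relabelling of the solution $|x|^2+2(n-1)t$, so it solves \eqref{levelset} with $\beta=0$. Its initial datum is $1$-Lipschitz, and $\min u(\cdot,t)=-\epsilon$ for $t\le\frac1{2(n-1)}$.

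Choose $f\in C_c^\infty(\R)$ with $|f|,|f'|\le1/2$ and $f'=1/4$ on $[-1,1]$. Let $\xi:=(|x|-1)/\sqrt\tau$ and $X:=f(\xi)\,x/|x|$. Then $X_n=0$ on $\p\Omega$, and for small $\tau$
$$
\dv X+\frac{\sd_{E_0}}\tau=\frac{f'(\xi)+|\xi|-1/8}{\sqrt\tau}+O(1)\ge\frac1{8\sqrt\tau}-C>0 .
$$
Lemma \ref{lem:calib}, with $W$ a ball containing $K_1$, shows that $E(\tau,k)=\emptyset$ for all $k\ge1$. So the first inclusion in \eqref{rate2} fails for any error smaller than $\sqrt\tau/8$.
\end{proof}

\end{document}
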